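# Realizing every space-time scale function by time changes of one diffusion, and the Lebesgue decomposition of the energy measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajino realized a special family of scale functions $\Psi$, with arbitrarily slow decay of $r^{-2}\Psi(r)$, by fractals built from $\Psi$ that have full off-diagonal heat kernel estimates and singular energy measures. We show that a single diffusion suffices and that no restriction on $\Psi$ is needed. Given Gaussian estimates on a compact space, a time change and a quasisymmetric change of metric produce every scale function that is possible at all, with singular energy measures in the non-Gaussian case. Conversely, if no such change makes a diffusion Gaussian, then its time changes cannot give arbitrarily slow decay. For Gaussian spaces whose geodesics have thin neighbourhoods, we also determine which Lebesgue decompositions of the energy measures occur. In particular, the energy measure singularity dichotomy conjecture fails for a time-changed Brownian motion on the two-dimensional torus.

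## 1. Introduction

Let $(K,d,m,\mathcal E,\mathcal F)$ be an *MMD space*, that is, a strongly local regular symmetric Dirichlet space with complete metric and at least two points. We write $\mu_{\langle u\rangle}$ for the energy measure of $u\in\mathcal F$. A *scale function* is a homeomorphism $\Psi$ of $[0,\infty)$ such that, for some $C\ge1$ and $1<\beta_0\le\beta_1$,
$$C^{-1}(R/r)^{\beta_0}\le \Psi(R)/\Psi(r)\le C(R/r)^{\beta_1},\qquad 0<r\le R .$$
Put $\Phi(s):=\sup_{r>0}(s/r-1/\Psi(r))$. The *full off-diagonal heat kernel estimates* fHKE($\Psi$) say that a heat kernel exists and is bounded above and below by expressions of the form
$$\frac{c\exp\bigl(-c't\,\Phi(d(x,y)/t)\bigr)}{m(B_d(x,\Psi^{-1}(t)))}.$$
By [Mur20, Corollary 1.10], these estimates force
$$\Psi(R)/\Psi(r)\ge c(R/r)^2,\qquad 0<r\le R\le1. \tag{1.1}$$
We call a scale function *feasible* if it satisfies (1.1). A feasible $\Psi$ is either comparable to $r^2$ near $0$, or it is *non-Gaussian*, meaning that $\Psi(r)/r^2\to0$ as $r\downarrow0$.

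Kajino and Murugan [KM20, Theorem 2.13] proved that in the first case $m$ and the family of energy measures have the same null sets. They also proved that the energy measures are singular with respect to $m$ if $\Psi(r)/r^2$ decays fast enough. They conjectured singularity for every non-Gaussian $\Psi$ [KM20, Conjecture 2.15].

As evidence, Kajino [Kaj] proved fHKE and singularity for the thin scale irregular Sierpiński gaskets. He showed that these gaskets realize $\Psi(r)=r^2\eta(r\wedge1)$ whenever $\sum_n\eta^{-1}(2^{-n})/\eta^{-1}(2^{1-n})<\infty$, a class in which $\eta$ can decay arbitrarily slowly. Murugan [Mur] later obtained fHKE($\Psi$) for every feasible $\Psi$, with prescribed volume growth, on Laakso-type spaces. In both works the space is built from $\Psi$.

Here we fix the Dirichlet form and allow only the changes used in [KM23] to define the conformal walk dimension.

**Definition 1.1.** Let $(K,\rho,\nu,\mathcal E,\mathcal F)$ be a compact MMD space. A pair $(d,m)$ *realizes* $\Psi$ if:

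- $d$ is a geodesic metric quasisymmetric to $\rho$;
- $m$ is a finite smooth measure with full quasi-support;
- the time-changed space $(K,d,m,\mathcal E,\mathcal F^m)$ satisfies fHKE($\Psi$).

Here $\mathcal F^m:=\mathcal F_e\cap L^2(m)$, where $\mathcal F_e$ is the extended Dirichlet space [CF, Section 5.2]. A time change does not alter the energy measures.

**Theorem 1.2.** *Let $(K,\rho,\nu,\mathcal E,\mathcal F)$ be a compact MMD space satisfying fHKE($\Psi_0$) for some scale function $\Psi_0$. Exactly one of the following holds.*

**(A)** *Every feasible $\Psi$ is realized. Every non-Gaussian feasible $\Psi$ is realized by a pair $(d,m)$ with $\mu_{\langle u\rangle}\perp m$ for all $u\in\mathcal F^m$.*

**(B)** *There is a non-Gaussian feasible $\Psi_*$ such that $\lim_{r\downarrow0}\Psi(r)/\Psi_*(r)=0$ for every realized $\Psi$.*

*Alternative (A) holds if and only if $r^2$ is realized.*

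So the time changes of a diffusion give arbitrarily slow decay exactly when its conformal walk dimension is attained, and then they give every feasible $\Psi$. Alternative (A) holds for Brownian motion on an interval, on any closed Riemannian manifold and, by [Kig], on the ordinary Sierpiński gasket. By the non-attainment results of [KM23], alternative (B) holds for the Vicsek set and for the higher-dimensional gaskets.

Our second theorem describes the energy measures of the realizations. For feasible $\Psi$, let $\eta(r):=\sup_{0<s\le r\wedge1}\Psi(s)/s^2$, normalized so that $\eta(1)=1$. For non-Gaussian $\Psi$ and $\lambda\in(0,1)$, put
$$t_n=t_n(\lambda):=\max\{r\le1\mid\eta(r)\le\lambda^n\},\qquad n\ge0.$$
Consider the condition
$$\sum_n t_{n+1}(\lambda)/t_n(\lambda)<\infty\quad\text{for some }\lambda\in(0,1).\tag{S}$$
Kajino's condition is the case $\lambda=1/2$.

A *segment* is an isometric image in $(K,\rho)$ of a non-degenerate compact interval. We say that *segments are thin* if there are $C,\gamma>0$ such that, for all segments $\sigma$, all $x\in K$ and all $r,\varepsilon\in(0,1]$,
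$$\nu\{y\in B_\rho(x,r)\mid\rho(y,\sigma)<\varepsilon r\}\le C\varepsilon^\gamma\nu(B_\rho(x,r)).\tag{T}$$
This holds, with $\gamma=Q-1$, if $\nu$ is Ahlfors $Q$-regular and $Q>1$.

**Theorem 1.3.** *Let $(K,\rho,\nu,\mathcal E,\mathcal F)$ be a compact MMD space with geodesic metric satisfying fHKE($r^2$). Let $\Psi$ be feasible and non-Gaussian.*

1. *If (S) fails, then $m\perp\nu$ for every realization $(d,m)$ of $\Psi$, so all energy measures are singular with respect to $m$.*
2. *If (S) and (T) hold, then for every Borel set $E\subset K$ there is a realization $(d,m)$ of $\Psi$ with*
$$\mathbf 1_E\,\mu_{\langle u\rangle}\ll m,\qquad \mathbf 1_{K\setminus E}\,\mu_{\langle u\rangle}\perp m\qquad\text{for all }u\in\mathcal F^m.$$
*For $E=K$ one can take $m=f\nu$ with $f$ bounded and positive $\nu$-a.e.*

**Remark 1.4.** (1) Take Brownian motion on the flat two-dimensional torus and $\Psi(r)=r^2/\log(e-1+r^{-1})$ near $0$. The case $E=K$ disproves [KM20, Conjecture 2.15]. By Proposition 2.2, all realizations of this $\Psi$ satisfy $m(B_d(x,r))\asymp\Psi(r)$ for $r\le1$. Thus one form, one scale function and one volume growth are compatible with every Lebesgue decomposition.

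(2) Hypothesis (T) cannot simply be omitted; see Remark 7.1.

(3) We do not determine the exact set of realized functions in case (B), and we treat only compact spaces.

Several ideas come from earlier work. The transfer of functional inequalities under a time change follows [BM, KM23]. The scale-by-scale redistribution of mass goes back to [VK]. Conformal weights that favour a thin set appear in [Sem]. The counting argument in Section 3 is modelled on the gap property of geometric spanners [NS]. The main new device is a change of weight that creates a prescribed amount of mass, shortens no distance across the modified ball, and preserves the lengths of a sparse family of segments exactly.

Section 2 reduces fHKE to an estimate on balls, and Section 3 constructs the family of segments. Section 4 realizes a given $\Psi$, and Section 5 makes the energy measures singular. Section 6 completes the proof of Theorem 1.2. Section 7 proves Theorem 1.3.

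**Notation.** We write $B(x,r)$ for open $\rho$-balls. The symbols $\lesssim$ and $\asymp$ hide constants independent of points, radii, levels and functions. A set is *$r$-separated* if distinct points of it are at distance at least $r$. Elements of $\mathcal F$ are taken quasi-continuous.

## 2. Time changes and a criterion for fHKE($\Psi$)

Fix a space as in Theorem 1.2. Then $\nu$ is doubling and $\rho$ is bi-Lipschitz equivalent to a geodesic metric [Kaj, Remark 1.2], [KM20, Appendix A]. We may therefore assume that **$\rho$ is geodesic with diameter $1$**.

We use the following known characterization. It is [GHL, Theorem 1.2] combined with the chaining argument of [GT, Theorem 6.5]. For bounded spaces and this form of the cutoff inequality, see [Mur24], in particular Lemma 6.2, and the proof of [KM23, Theorem 4.5].

**Theorem 2.1.** *A compact MMD space $(K,d,m,\mathcal E,\mathcal F)$ with geodesic metric satisfies fHKE($\Psi$) if and only if $m$ is doubling and there are $A,C>1$ and $r_0>0$ with the following properties.*

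(PI) *For all $x\in K$, $r>0$ and $u\in\mathcal F$,*
$$\inf_{c\in\mathbb R}\int_{B_d(x,r)}|u-c|^2dm\le C\Psi(r)\mu_{\langle u\rangle}(B_d(x,Ar)).$$

(CS) *For all $x\in K$ and $r<r_0$ there is $\varphi\in\mathcal F$ with $0\le\varphi\le1$, equal to $1$ near $\overline{B_d(x,r)}$ and supported in $B_d(x,Ar)$, such that for all $u\in\mathcal F$,*
$$\int u^2d\mu_{\langle\varphi\rangle}\le C\mu_{\langle u\rangle}(B_d(x,Ar))+\frac C{\Psi(r)}\int_{B_d(x,Ar)}u^2dm .$$

Let $d$ be quasisymmetric to $\rho$, and let $D(x,r)$ be the $d$-diameter of $B(x,r)$. Since $K$ is connected, the distortion function can be taken of the form $C\max\{t^a,t^{1/a}\}$ with $a\ge1$ [Hei, Theorem 11.3]. Hence, for $s\le r\le1$:

- $D(x,r)\asymp d(x,y)$ if $\rho(x,y)\asymp r$;
- $D(y,s)\lesssim(s/r)^{1/a}D(x,r)$ if $y\in B(x,r)$;
- $B_d(x,D(x,r)/C)\subset B(x,r)\subset B_d(x,CD(x,r))$.

So the conditions of Theorem 2.1 for $d$ may be tested on $\rho$-balls, with $\Psi(D(x,r))$ in place of $\Psi(r)$.

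**Proposition 2.2.** *Let $d$ be a geodesic metric quasisymmetric to $\rho$, let $m$ be a finite Borel measure, and let $\Psi$ be a scale function. Then $(d,m)$ realizes $\Psi$ if and only if*
$$\frac{m(B(x,r))}{\Psi(D(x,r))}\asymp\frac{\nu(B(x,r))}{\Psi_0(r)},\qquad x\in K,\ 0<r\le1.\tag{2.1}$$
*In this case $\mathcal F^m=\mathcal F$.*

*Proof.* Assume (2.1). Then $m$ is doubling. Let $u\in\mathcal F$ be continuous, and let $u_s(y)$ be its $\nu$-mean over $B(y,s)$. By (PI) for $\nu$ and (2.1),
$$|u_{s/2}(y)-u_s(y)|^2\lesssim\frac{\Psi(D(y,s))}{m(B(y,s))}\,\mu_{\langle u\rangle}(B(y,Cs)).$$
Take $s=2^{-j}r$ and integrate over $y\in B(x,r)$ with respect to $m$. By Fubini's theorem, the result is at most $C2^{-cj}\Psi(D(x,r))\mu_{\langle u\rangle}(B(x,C'r))$. The term $|u_r(y)-u_r(x)|^2$ obeys the bound for $j=0$. Summing the $L^2(m)$-norms gives
$$\int_{B(x,r)}|u-u_r(x)|^2dm\lesssim\Psi(D(x,r))\,\mu_{\langle u\rangle}(B(x,C'r)).\tag{2.2}$$
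In particular $\int u^2dm\lesssim\mathcal E(u,u)+\int u^2d\nu$. So $m$ charges no set of zero capacity, and (2.2) extends to all $u\in\mathcal F$.

Now bound $u_r(x)^2$ by (2.2), and use (PI) for $\nu$ and (2.1). This gives
$$\frac1{\Psi_0(r)}\int_{B(x,r)}u^2d\nu\lesssim\mu_{\langle u\rangle}(B(x,C'r))+\frac1{\Psi(D(x,r))}\int_{B(x,r)}u^2dm.\tag{2.3}$$
If $u=0$ $m$-a.e., summing (2.3) over a cover of bounded overlap gives $\int u^2d\nu\lesssim\Psi_0(r)\mathcal E(u,u)$ for all small $r$, so $u=0$. Thus $m$ has full quasi-support [FOT, Theorem 4.6.2].

The two form norms are equivalent on the common core of continuous functions in $\mathcal F$, so $\mathcal F^m=\mathcal F$. Inequality (2.2) is (PI) for $(d,m)$, and (2.3) turns (CS) for $(\rho,\nu)$ into (CS) for $(d,m)$. Theorem 2.1 now gives fHKE($\Psi$).

Conversely, let $(d,m)$ realize $\Psi$. It suffices to consider small $r$. Both measures are finite, so $\mathcal F$ and $\mathcal F^m$ have the same bounded elements. By (CS) for $(\rho,\nu)$ with $u=1$, there is $\varphi$ with $\mathcal E(\varphi,\varphi)\lesssim\nu(B(x,r))/\Psi_0(r)$ that equals $1$ on $B(x,r)$ and vanishes on a ball of radius $r$ inside $B(x,Cr)$. Doubling and (PI) for $(d,m)$ give $m(B(x,r))\lesssim\Psi(D(x,r))\mathcal E(\varphi,\varphi)$. This is one half of (2.1). Exchanging the two structures gives the other half. ∎

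Condition (2.1) is unchanged if $\Psi$ is replaced by a scale function comparable to it near $0$. So for feasible $\Psi$ we may assume that
$$\Psi(r)=r^2\eta(r),\quad\eta\text{ continuous, non-decreasing and doubling},\quad \eta=1\text{ on }[1,\infty).\tag{2.4}$$

We record two more standard facts. First, let $m'$ denote the density of the absolutely continuous part of $m$ with respect to $\nu$. By the differentiation theorem, for $\nu$-a.e. $x$,
$$\frac{m(G_j)}{\nu(G_j)}\to m'(x)\quad\text{if }G_j\subset B(x,s_j),\ s_j\to0,\ \inf_j\frac{\nu(G_j)}{\nu(B(x,s_j))}>0.\tag{2.5}$$

Second, for a Borel function $\omega$ bounded between positive constants, let $d_\omega(x,y)$ be the infimum of the *$\omega$-lengths* $\int_\gamma\omega\,ds$ of rectifiable curves from $x$ to $y$. This is a geodesic metric. A uniform limit of geodesic metrics on $K$ has midpoints, so it is geodesic whenever it is a metric.

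## 3. The skeleton: transverse families of segments

This section uses only that $(K,\rho)$ is compact, geodesic and doubling.

**Definition 3.1.** Segments $\sigma,\tau$ are *transverse* if, for all $p,q\in\sigma$ and $p',q'\in\tau$,
$$\max\{\rho(p,q),\rho(p',q')\}\le4\Delta,\qquad\text{where }\Delta:=\rho(p,p')+\rho(q,q').$$

We always have $|\rho(p,q)-\rho(p',q')|\le\Delta$. So two segments are transverse if their distance is at least the length of one of them.

Consider pairwise transverse segments of length at least $r$ that meet $B(x,100r)$. Each contains two points of $B(x,101r)$ at distance $r/2$. These pairs are $r/8$-separated in the sum metric of $K\times K$. Hence the number of such segments is at most a constant $N_0$ depending only on the doubling constant.

**Proposition 3.2.** *There is an integer $N\ge10$, depending only on the doubling constant, with the following property. Let $0<\delta<1/100$ and $r_k:=\delta^k$ for $k\ge1$. Then there are increasing finite families $\mathcal G_k$ of pairwise transverse segments and increasing compact sets $T_k$ such that:*

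1. *each ball of radius $100r_k$ meets at most $N$ members of $\mathcal G_k$;*
2. *each point of $K$ is within $2r_k$ of $T_k$;*
3. *any $x,y\in T_k$ with $\rho(x,y)\le5r_k$ are joined by a chain of at most $N$ steps in $T_{k+1}\cap B(x,31r_k)$, in which consecutive points lie on a common member of $\mathcal G_k$ or are at distance less than $r_{k+1}$.*

*Proof.* We first describe how to connect two points $a,b$, given a finite family $\mathcal G$ of segments. A *route* is a sequence $a=x_0,y_0,x_1,y_1,\dots,x_n,y_n=b$ such that $y_{i-1},x_i\in\sigma_i$ for some $\sigma_i\in\mathcal G$. Its cost is
$$\sum_{i=0}^n\rho(x_i,y_i)+\frac12\sum_{i=1}^n\rho(y_{i-1},x_i).$$
If $\sigma_i=\sigma_j$ with $i<j$, going directly from $y_{i-1}$ to $x_j$ does not increase the cost. By compactness there is therefore a route of minimal cost with distinct $\sigma_i$. Its total length is at most $2\rho(a,b)$. When $x_i\ne y_i$, join these two points by a segment $\gamma_i$, called a *free piece*.

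Free pieces are transverse to every $\sigma\in\mathcal G$. Indeed, for $p,q\in\gamma_i$ and $p',q'\in\sigma$, minimality gives
$$\rho(p,q)\le\Delta+\tfrac12\rho(p',q')\le\tfrac32\Delta+\tfrac12\rho(p,q).$$
So $\rho(p,q)\le3\Delta$ and $\rho(p',q')\le4\Delta$.

Free pieces are also transverse to each other. Let $p,q\in\gamma_i$ and $p',q'\in\gamma_j$ with $i<j$, and suppose that $p$ precedes $q$. Comparison with the direct jump from $p$ to $p'$ gives $\rho(p,q)\le\Delta$, so $\rho(p',q')\le2\Delta$.

Now put $\mathcal G_0:=\emptyset$. Suppose that $\mathcal G_{k-1}$ is given and that its members have length at least $r:=r_k$. While some point is farther than $2r$ from all current segments, add a segment of length $r$ starting at that point. This preserves transversality, and the process terminates. Call the resulting family $\mathcal H$ and its union $T_k$. This gives (2).

Let $V$ be a maximal $r$-separated set. For each $v\in V$ and each $\sigma\in\mathcal H$ meeting $B(v,6r)$, fix $a_{v,\sigma}\in\sigma\cap B(v,6r)$. Call each pair $(a_{v,\sigma},a_{v,\tau})$ a *request* with centre $v$. There are at most $N_0^2$ requests per centre. We can therefore colour the requests with a bounded number $M$ of colours so that distinct requests of the same colour have centres at least $300r$ apart.

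Treat the colours in turn. For each request of the current colour, take a minimal route for the current family. It lies in $B(v,30r)$. Add those of its free pieces that have length at least $\delta r$. Pieces from different requests of this colour are far apart, so the family remains pairwise transverse.

Suppose that every ball of radius $100r$ met at most $n$ segments before this round. Then each route has at most $n+1$ free pieces, and each such ball meets at most one route. So the bound after the round is $2n+1$. The final family $\mathcal G_k$ thus satisfies (1) with the bound $N_1:=2^M(N_0+1)$, and its members have length at least $r_{k+1}$.

For (3), let $x\in\sigma$ and $y\in\tau$ with $\sigma,\tau\in\mathcal H$, and choose $v\in V\cap B(x,r)$. Go from $x$ to $a_{v,\sigma}$, follow the chosen route to $a_{v,\tau}$, and go on to $y$. This takes at most $2N_1+3$ steps, and all its points lie on members of $\mathcal G_k$. ∎

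Call a ball $B(z,h)$ *$k$-clear* if it meets no member of $\mathcal G_k$, or if it meets exactly one, which passes through $z$ and has no endpoint in the ball.

**Lemma 3.3.** *Every ball $B(y,r_k)$ contains a $k$-clear ball of radius $r_k/(160N^2)$.*

*Proof.* Put $t:=r_k/(8N)$ and $h:=t/(20N)$. Along a segment of length $r_k/2$ starting at $y$, we find $2N+1$ disjoint balls of radius $t$ in $B(y,r_k)$. One of them, $B(y',t)$, contains no endpoint of a member of $\mathcal G_k$.

If no member meets $B(y',t/4)$, take $z=y'$. Otherwise some $\sigma\in\mathcal G_k$ has a subsegment of length $t/2$ in $B(y',t/2)$. By transversality, the points of $\sigma$ within $h$ of any one other member form a set of diameter at most $8h$. Since $8hN<t/2$, some point $z$ of the subsegment is at distance at least $h$ from all other members. ∎

## 4. Realizing a given scale function

In Sections 4 and 5 we assume that $\Psi_0(r)=r^2$.

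**Theorem 4.1.** *Every feasible $\Psi$ is realized.*

Assume (2.4). Set
$$\kappa:=1/N,\qquad c_0:=1/(1600N^2),\qquad R_k:=c_0r_k.$$
The parameter $\delta\le c_0/200$ of Proposition 3.2 is fixed in (4.3) below. We construct weights $\omega_k$, starting from $\omega_1:=1$, and write
$$s_k:=r_k\omega_k,\qquad d_k:=d_{\omega_k},\qquad f_k:=r_k^{-2}\Psi(s_k),\qquad m_k:=f_k\nu .$$

### 4.1. The weights

Call $z$ *eligible* at level $k$ if $B(z,10R_k)$ is $k$-clear and $\omega_k$ is constant on it. Let $Z_k$ be a maximal $10R_k$-separated set of eligible points. For $z\in Z_k$, put
$$I_z:=B(z,R_k),\qquad A_z:=\{x\mid\rho(x,\Sigma_z)<r_{k+1}\},\qquad \Sigma_z:=\{y\mid\rho(z,y)=b_z\}.$$
We choose $b_z\in[2R_k,3R_k]$ so that
$$\nu(A_z)\ge c_1\delta\,\nu(B(z,3r_k)),\tag{4.1}$$
where $c_1>0$ depends only on the doubling constant of $\nu$.

To see that this is possible, note that $A_z\supset\{x\mid b_z\le\rho(z,x)<b_z+r_{k+1}\}$, because $\rho$ is geodesic. Take $y$ with $\rho(z,y)=5R_k/2$. The average of the measure of this annulus over $b_z\in[2R_k,3R_k]$ is at least $(r_{k+1}/R_k)\nu(B(y,R_k/4))$.

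For an amplitude $a_z\in[0,\kappa]$, to be chosen below, define
$$\theta_z:=\begin{cases}1-a_z&\text{on }I_z,\\ 1+a_zR_k/(2r_{k+1})&\text{on }A_z,\\ 1&\text{elsewhere,}\end{cases}\qquad\qquad \omega_{k+1}:=\omega_k\prod_{z\in Z_k}\theta_z .$$
We have $\theta_z=1$ outside $B(z,4R_k)$, and these balls are disjoint. Since $1/2\le\theta_z\le\kappa/\delta$,
$$\tfrac12\delta s_k\le s_{k+1}\le\kappa s_k .\tag{4.2}$$

**Lemma 4.2.** *Whatever amplitudes were chosen at the earlier levels, the following hold for every $x\in K$.*

1. *$\sup\omega_k\le\delta^{-1}\inf\omega_k$ on $B(x,100r_k)$.*
2. *There is $z\in Z_k\cap B(x,3r_k)$ with $\omega_k(x)\le2\omega_k(z)$.*

*Proof.* Let $j<k$ be the last level at which some ball $B(z_0,4R_j)$ with $z_0\in Z_j$ meets $B(x,100r_k)$. If there is none, then $\omega_k=1$ on $B(x,100r_k)$. Otherwise $B(x,100r_k)\subset B(z_0,5R_j)$, since $200r_k\le R_j$. On $B(x,100r_k)$, the weight $\omega_k$ is then a constant multiple of the single function $\theta_{z_0}$. This gives (1).

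For (2), we first find a ball of radius $r_k$ in $B(x,3r_k)$ on which $\omega_k$ is constant and at least $\omega_k(x)/2$. In a geodesic space, if a ball of radius at least $r_k$ meets $B(x,r_k)$, then its intersection with $B(x,3r_k)$ contains a ball of radius $r_k$. Both $A_{z_0}$ and $I_{z_0}$ are unions of balls of radius at least $r_k$.

So if $B(x,r_k)$ meets $A_{z_0}$, we take a ball inside $A_{z_0}$. If it meets $I_{z_0}$ but not $A_{z_0}$, we take a ball inside $I_{z_0}$. In all other cases we take $B(x,r_k)$.

By Lemma 3.3, the chosen ball contains $B(z',10R_k)$ for some eligible $z'$. By maximality, $B(z',10R_k)$ contains a point of $Z_k$. ∎

Lemma 4.2(2) gives a Borel partition $\{Q_z\}_{z\in Z_k}$ of $K$ such that
$$B(z,4R_k)\subset Q_z\subset B(z,3r_k),\qquad \omega_k\le2\omega_k(z)\text{ on }Q_z.$$
We now fix $\delta$ so small that
$$c_1\Psi(\kappa c_0s/2)\ge\delta\,\Psi(2s)\qquad\text{for all }s>0.\tag{4.3}$$

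**Lemma 4.3.** *The amplitudes can be chosen so that $m_{k+1}(Q_z)=m_k(Q_z)$ for all $z\in Z_k$.*

*Proof.* The number $m_{k+1}(Q_z)$ depends continuously on $a_z$ and on no other amplitude of level $k$. For $a_z=0$ we have $f_{k+1}\le f_k$ on $Q_z$, because $\eta$ is non-decreasing. For $a_z=\kappa$ we have $s_{k+1}\ge\kappa c_0s_k(z)/2$ on $A_z$. Then (4.1) and (4.3) give
$$m_{k+1}(Q_z)\ge\frac{c_1\Psi(\kappa c_0s_k(z)/2)}{\delta r_k^2}\,\nu(B(z,3r_k))\ge\frac{\Psi(2s_k(z))}{r_k^2}\,\nu(Q_z)\ge m_k(Q_z).$$
Apply the intermediate value theorem. ∎

This completes the inductive construction.

### 4.2. The metric

**Lemma 4.4.**

1. *For all $x,y\in K$, we have $d_{k+1}(x,y)\ge d_k(x,y)-s_k(x)-s_k(y)$.*
2. *For every subsegment $[p,q]$ of a member of $\mathcal G_k$,*
$$\int_{[p,q]}\omega_{k+1}\,ds\le\int_{[p,q]}\omega_k\,ds+s_k(p)+s_k(q).$$

*Proof.* (1) Let $z\in Z_k$, and let $\omega$ be a weight equal to a constant $w$ on $B(z,4R_k)$. We claim that $d_{\omega\theta_z}(x,y)\ge d_\omega(x,y)$ for $x,y\notin B(z,4R_k)$.

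A curve from $x$ to $y$ that avoids $I_z$ does not become shorter. For any other curve, let $p$ and $q$ be its first and last points with $\rho(z,\cdot)\le R_k$. The parts before $p$ and after $q$ avoid $I_z$ and cross $\Sigma_z$. Each has length at least $2r_{k+1}$ in $A_z$, so each gains at least $wa_zR_k$.

The middle part has $\omega\theta_z$-length at least $(1-a_z)d_\omega(p,q)$. Travelling through $z$ shows that $d_\omega(p,q)\le2wR_k$. So the new length of the curve is at least $d_\omega(x,p)+d_\omega(p,q)+d_\omega(q,y)$, which proves the claim.

Applying the claim to each $z$ in turn gives $d_{k+1}\ge d_k$ for points outside all the balls $B(z,4R_k)$. If $x\in B(z,4R_k)$, replace it by a point $x'$ with $\rho(z,x')=4R_k$, which lies outside all these balls. Travelling through $z$ gives $d_k(x,x')\le8R_k\omega_k(x)$ and $d_{k+1}(x,x')\le10R_k\omega_k(x)$. Treat $y$ in the same way, and use $18c_0\le1$.

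(2) A member of $\mathcal G_k$ that meets $B(z,4R_k)$ crosses it through $z$. On each side of $z$ it has length exactly $R_k$ in $I_z$ and exactly $2r_{k+1}$ in $A_z$. So the integral of $\theta_z-1$ over a complete crossing is zero. An incomplete crossing occurs only if the ball contains $p$ or $q$, and it adds at most $2a_zR_k\omega_k(z)\le s_k(z)$. ∎

**Proposition 4.5.** *For $n\ge k$, we have $d_n(x,y)\lesssim s_k(x)$ if $\rho(x,y)\le r_k$, and $d_n(x,y)\gtrsim s_k(x)$ if $\rho(x,y)\ge r_k$.*

*Proof.* For the lower bound we may assume that $\rho(x,y)=r_k$, since every curve from $x$ to a farther point passes through such a point. Lemma 4.2(1) gives $d_k(x,y)\ge\delta s_k(x)$ and $s_k(y)\le s_k(x)/\delta$.

Use $d_{j+1}\ge d_j/2$ for the first $j_0$ levels, and Lemma 4.4(1) with (4.2) afterwards. For all $n\ge k$ this yields
$$d_n(x,y)\ge\bigl(2^{-j_0}\delta-4\kappa^{j_0}/\delta\bigr)s_k(x).$$
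Since $\kappa\le1/10$, the bracket is positive for a fixed large $j_0$.

For the upper bound, put $s_k^*(x):=\sup_{B(x,100r_k)}s_k$. We first show, by downward induction on $k\le n$, that
$$d_n(x,y)\le66N\,s_k^*(x)\qquad\text{if }x,y\in T_k,\ \rho(x,y)\le5r_k.\tag{4.4}$$
This is clear for $k=n$. For $k<n$, use the chain of Proposition 3.2(3).

A step along a member of $\mathcal G_k$ has length at most $62r_k$ and stays in $B(x,62r_k)$. That member belongs to every later family. By Lemma 4.4(2) and (4.2), the $\omega_n$-length of the step is at most $66s_k^*(x)$.

A short step from $p$ to $q$ satisfies, by the induction hypothesis,
$$d_n(p,q)\le66N s_{k+1}^*(p)\le66N\kappa\,s_k^*(x)=66s_k^*(x).$$
There are at most $N$ steps, so (4.4) follows.

Now let $\rho(x,y)\le r_k$. For $k\le j\le n$, choose $x_j,y_j\in T_j$ within $2r_j$ of $x$ and $y$ respectively. By (4.4) and Lemma 4.2(1), $d_n(x_k,y_k)\lesssim s_k(x)$.

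Following a segment from $x_j$ to $x_{j+1}$, we can join these two points by at most $5/\delta$ steps of size at most $5r_{j+1}$ in $T_{j+1}\cap B(x,10r_j)$. So (4.4) gives $d_n(x_j,x_{j+1})\lesssim s_j(x)$. Also $d_n(x_n,x)\lesssim s_n(x)$. Sum over $j$ using (4.2), and do the same for $y$. ∎

*Proof of Theorem 4.1.* By Proposition 4.5 and (4.2), a subsequence of $(d_n)$ converges uniformly to a geodesic metric $d$ with
$$d(x,y)\asymp s_k(x)\quad\text{for }r_{k+1}\le\rho(x,y)\le r_k,$$
and $d(x,y)\asymp1$ for $\rho(x,y)\ge r_1$. By (4.2), $d$ is quasisymmetric to $\rho$, and $D(x,r_k)\asymp s_k(x)$.

Let $m$ be a weak subsequential limit of $(m_n)$. By Lemma 4.3, passing from $m_j$ to $m_{j+1}$ moves mass only within sets of diameter at most $6r_j$. Therefore, for all $x$, $s$ and $k$,
$$m(B(x,s))\le m_k(B(x,s+10r_k)),\qquad m_k(B(x,s))\le m(B(x,s+10r_k)).\tag{4.5}$$
With Lemma 4.2(1), this gives $m(B(x,20r_k))\asymp r_k^{-2}\Psi(s_k(x))\,\nu(B(x,r_k))$. Monotonicity in the radius and (4.2) now yield (2.1). Proposition 2.2 completes the proof. ∎

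## 5. Singularity of the energy measures

**Theorem 5.1.** *Every non-Gaussian feasible $\Psi$ has a realization $(d,m)$ with $m\perp\nu$. For this realization, $\mu_{\langle u\rangle}\perp m$ for all $u\in\mathcal F^m$.*

*Proof.* We first replace $\eta$ by a comparable function that has abrupt jumps. Let $C_\nu$ be the doubling constant of $\nu$. Choose $J\ge2C_\nu^2$ with $\eta(4r)<J\eta(r)$ for all $r$, and put $t_n:=t_n(1/J)$. Then $4t_{n+1}<t_n$.

Redefine $\eta$ to be $J^{-n}$ on $[2t_{n+1},t_n]$ and affine on $[t_{n+1},2t_{n+1}]$. Now (2.4) still holds, and $\eta(2t_n)=J\eta(t_n)$ for $n\ge1$. Apply the construction of Section 4 to this function.

Fix $x\in K$ and a large $n$. Let $k$ be the largest level with $s_k(x)\ge4t_n/\delta^2$. Then $k\to\infty$ as $n\to\infty$. By Lemma 4.2(2), choose $z_k\in Z_k\cap B(x,3r_k)$, and then successively $z_{j+1}\in Z_{j+1}\cap B(z_j,3r_{j+1})$ for $k\le j<k+5$.

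On $I_{z_j}$ the weight $\omega_{j+1}$ equals a constant $w_j$, and $f_{j+1}$ equals
$$g_j:=w_j^2\,\eta(w_jr_{j+1}).$$
Since $z_{j+1}\in I_{z_j}$, we have $w_{j+1}=(1-a_{z_{j+1}})w_j\le w_j$.

By (4.2), Lemma 4.2(1) and the choice of $k$,
$$2t_n\le w_kr_{k+1}\le8t_n/\delta^4 .$$
Hence $w_{k+5}r_{k+6}\le8\delta t_n\le t_n$, and so $g_{k+5}\le g_k/J$.

Put $G_j:=B(z_j,R_j/2)$. By (4.5) at level $j+1$, the ratio $m(G_j)/\nu(G_j)$ lies between $g_j/C_\nu$ and $C_\nu g_j$. Therefore
$$\frac{m(G_{k+5})}{\nu(G_{k+5})}\le\frac12\,\frac{m(G_k)}{\nu(G_k)}.$$
Both balls lie in $B(x,5r_k)$ and have radius comparable to $r_k$. Letting $n\to\infty$ in (2.5) gives $m'(x)\le m'(x)/2$ for $\nu$-a.e. $x$. Thus $m\perp\nu$.

Finally, $\mu_{\langle u\rangle}\ll\nu$ for all $u\in\mathcal F=\mathcal F^m$, by the Gaussian case of [KM20, Theorem 2.13]. ∎

## 6. A barrier to slow decay of $\Psi(r)/r^2$

We return to a general $\Psi_0$.

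**Proposition 6.1.** *If $r^2$ is not realized, then alternative (B) holds.*

*Proof.* For $n\in\mathbb N$, let $\mathcal R_n$ be the set of triples $(d,m,\Psi)$ such that:

- $d$ is geodesic with diameter $1$, and $m(K)=\Psi(1)=1$;
- $d$ is quasisymmetric to $\rho$ with distortion function $n\max\{t^n,t^{1/n}\}$;
- (1.1) holds with $c=1/n$, and (2.1) holds with constants $n^{\pm1}$.

By Proposition 2.2, every realization belongs to some $\mathcal R_n$ after $d$, $m$ and $\Psi$ are multiplied by constants. With $\sup\emptyset:=0$, put
$$e_n(r):=\sup\{\Psi(s)/s^2\mid0<s\le r,\ (d,m,\Psi)\in\mathcal R_n\}\le n,\qquad 0<r\le1.$$

We claim that $e_n(r)\to0$ as $r\downarrow0$. Otherwise there are $c>0$, $s_j\to0$ and $(d_j,m_j,\Psi_j)\in\mathcal R_n$ with $\Psi_j(s_j)\ge cs_j^2$. By (1.1),
$$(c/n)r^2\le\Psi_j(r)\le nr^2\qquad\text{for }s_j\le r\le1.$$
The common distortion function gives $C^{-1}\rho^n\le d_j\le C\rho^{1/n}$, with $C$ independent of $j$. Along a subsequence, $d_j$ therefore converges uniformly to a geodesic metric $d$ quasisymmetric to $\rho$, and $m_j$ converges weakly to a measure $m$.

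For a fixed ball, the $d_j$-diameters converge to the $d$-diameter and eventually exceed $s_j$. Also
$$\limsup_j m_j(B(x,r/2))\le m(B(x,r))\le\liminf_j m_j(B(x,r)).$$
Hence $(d,m)$ satisfies (2.1) with $\Psi(r)=r^2$. This contradicts the hypothesis and proves the claim.

The function $e:=\sum_n2^{-n}n^{-1}e_n$ is bounded, non-decreasing and tends to $0$ at $0$. Let $\eta_*$ be the least concave majorant of $r+\sqrt{e(r)}$ on $[0,1]$. It is continuous, non-decreasing and doubling, and it vanishes only at $0$. Moreover $e_n/\eta_*\to0$ at $0$ for every $n$. So $\Psi_*(r):=r^2\eta_*(r\wedge1)$ has the required properties. ∎

*Proof of Theorem 1.2.* If some pair realizes $r^2$, take it as $(\rho,\nu)$. This does not change the notion of realization. Theorems 4.1 and 5.1 then give (A). Otherwise Proposition 6.1 gives (B). Finally, (A) implies that $r^2$ is realized, and this is incompatible with (B). ∎

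## 7. Realizing arbitrary Lebesgue decompositions

Here $\Psi_0(r)=r^2$ again, and $\Psi$ is non-Gaussian and satisfies (2.4). Since $\mu_{\langle u\rangle}\ll\nu$ for all $u\in\mathcal F$, it suffices to compare $m$ with $\nu$.

### 7.1. Necessity of (S)

*Proof of Theorem 1.3(1).* Let $(d,m)$ realize $\Psi$, and suppose that $m\not\perp\nu$. By (2.5), there is a compact set $F$ with $\nu(F)>0$ and $m(F)>0$ such that $m(B(x,r))\asymp\nu(B(x,r))$ for $x\in F$ and $r\le1$. Then (2.1) gives
$$\rho(x,y)^2\asymp\Psi(d(x,y)),\qquad x\in F,\ y\in K.\tag{7.1}$$

Take $\lambda$ small and $n$ large. Given $x\in F$, choose a $d$-geodesic of length $t_n$ from $x$ to some point $y$. By (7.1), $\rho(x,y)\ge ct_n\lambda^{n/2}$.

Suppose that this geodesic stays within $d$-distance $t_{n+1}$ of $F$. Cut it into at most $2t_n/t_{n+1}$ pieces of length at most $t_{n+1}$. By (7.1), each piece has $\rho$-diameter at most $Ct_{n+1}\lambda^{(n+1)/2}$. So $\rho(x,y)\le2Ct_n\lambda^{(n+1)/2}$, where $c$ and $C$ do not depend on $\lambda$. This is impossible for small $\lambda$.

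The geodesic therefore contains a point at $d$-distance exactly $t_{n+1}$ from $F$. Hence $B_d(x,2t_n)$ contains a $d$-ball of radius $t_{n+1}/2$ lying in
$$W_n:=\{y\mid t_{n+1}/2<d(y,F)<2t_{n+1}\}.$$
Let $x$ run over a maximal $4t_n$-separated subset of $(F,d)$. Doubling gives $m(W_n)\gtrsim(t_{n+1}/t_n)^\alpha m(F)$ for some $\alpha\in\mathbb N$.

For small $\lambda$ we have $4t_{n+1}\le t_n$, so the sets $W_n$ are disjoint. Thus $\sum_n(t_{n+1}/t_n)^\alpha<\infty$. A product of $\alpha$ positive numbers is at most the sum of their $\alpha$-th powers, so (S) holds with $\lambda^\alpha$. ∎

**Remark 7.1.** For Brownian motion on $[0,1]$, every realization of a non-Gaussian $\Psi$ has $m\perp\nu$. Indeed, $d(x,y)=|h(x)-h(y)|$ for a monotone function $h$. By (7.1), $h$ would have infinite derivative on the set $F$ of positive Lebesgue measure, which is impossible.

### 7.2. Sufficiency of (S)

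*Proof of Theorem 1.3(2).* In this proof, $C$ depends only on the original space, while the constants in $\asymp$ and $\lesssim$ may depend on all the parameters chosen below.

**Parameters.** Let $\alpha$ be a doubling exponent of $\nu$. Fix an integer $L\ge5$ with $(L-3)\gamma\ge2\alpha+1$. Replace $\lambda$ in (S) by a high power of itself. By the inequality of arithmetic and geometric means, we may then assume that
$$\lambda=\Lambda^{-2},\qquad\varepsilon_k:=(t_{k+1}/t_k)^{1/L},\qquad\sum_k\varepsilon_k<\infty,$$
with $\Lambda$ as large as we wish. We then start at a level $k_0$ so large that $\sum_{k\ge k_0}\varepsilon_k$ is small in terms of $\Lambda$ and the original space. Put
$$u_k:=\varepsilon_kt_k,\qquad v_k:=\varepsilon_k^2t_k,\qquad w_k:=\varepsilon_k^{L-2}t_k.$$

Choose increasing compact sets $F_i\subset K\setminus E$ that exhaust $K\setminus E$ up to a $\nu$-null set. Choose levels $k_0<k_1<k_2<\cdots$ such that the $t_{k_i}$-neighbourhood of $F_i$ has $\nu$-measure at most $\nu(F_i)+2^{-i}$. If $E=K$, all the $F_i$ are empty.

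**The weights.** We construct continuous weights $1=\omega_{k_0}\le\omega_{k_0+1}\le\cdots$ such that
$$\ell_k:=t_k/\omega_k\ \text{ is }\tfrac1{100}\text{-Lipschitz with respect to }\rho.\tag{7.2}$$
Write $d_k:=d_{\omega_k}$, $f_k:=\Lambda^{-2k}\omega_k^2$ and $m_k:=f_k\nu$, and denote $d_k$-balls by $B_k$.

Suppose that $\rho(x,y)=a\ell_k(x)$ with $a\le10$. By (7.2), both $d_k(x,y)$ and the $\omega_k$-length of any segment from $x$ to $y$ lie between $(1-a/50)$ and $(1+a/50)$ times $\omega_k(x)\rho(x,y)$. So at scales up to $t_k$, the space $(K,d_k,m_k)$ is locally a rescaled copy of $(K,\rho,\nu)$ up to absolute constants.

Given $\omega_k$, take a maximal $v_k$-separated set $V$ in $(K,d_k)$. Join each pair in $V$ at $d_k$-distance at most $2u_k$ by a $\rho$-segment, and let $H_k$ be the union of these segments. Put
$$\chi_k:=\min\{1,d_k(\cdot,H_k)/w_k\},\qquad U_k:=\{\chi_k<1\}.$$
Partition $K$ into Borel cells $Q$ with centres $q$ such that $B_k(q,u_k)\subset Q\subset B_k(q,2u_k)$. At most $C\varepsilon_k^{-2\alpha}$ of the segments come within $d_k$-distance $w_k$ of a given cell. Since $w_k/u_k=\varepsilon_k^{L-3}$, hypothesis (T) gives
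$$\nu(Q\cap U_k)\le C\varepsilon_k\nu(Q),\qquad m_k(Q\cap U_k)\le C\varepsilon_km_k(Q).\tag{7.3}$$

Call $Q$ *active* if $k=k_i$ for some $i\ge1$ and $Q$ meets $F_i$. On the other cells put $g_k:=1$. On an active cell, choose $q'$ with $d_k(q,q')=u_k/2$ and put
$$g_k:=1-(1-\Lambda^{-2})\psi_q+b\psi_{q'},\qquad\psi_p:=\min\{1,(2-8d_k(\cdot,p)/u_k)^+\}.$$
Here $b\in[0,C]$ is determined by $\int_Qg_k\,dm_k=m_k(Q)$. Then $\Lambda^{-2}\le g_k\le C$, and $g_k$ is $C/u_k$-Lipschitz for $d_k$. Define
$$\theta_k:=\bigl(1+\chi_k(\Lambda^2g_k-1)\bigr)^{1/2},\qquad\omega_{k+1}:=\theta_k\omega_k .$$
We have $1\le\theta_k\le C\Lambda$, and $\theta_k$ is $C\Lambda^2/w_k$-Lipschitz for $d_k$. So the $\rho$-Lipschitz constant of $\ell_{k+1}$ is at most $\varepsilon_k^L/100+C\Lambda^2\varepsilon_k^2\le1/100$. Thus (7.2) persists.

**The metric.** Divide a $d_k$-geodesic from $x$ to $y$ into at most $d_k(x,y)/u_k+1$ pieces of length at most $u_k$. Move each division point to a nearest point of $V$. Consecutive new points coincide or are joined by a segment in $H_k$. On such a segment $\theta_k=1$, so its $\omega_{k+1}$-length is at most $(1+C\varepsilon_k)u_k$. The two end connections cost at most $C\Lambda v_k$. Hence
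$$d_k\le d_{k+1}\le(1+C\varepsilon_k)d_k+t_k .$$
It follows that $d_k$ converges uniformly to a geodesic metric $d$, and that $d_k\le d\le2d_k+4t_k$. Using the lower bound at level $k$ and the upper bound at level $k+1$, we obtain
$$d(x,y)\asymp\omega_k(x)\rho(x,y)\qquad\text{if }\ell_{k+1}(x)\le\rho(x,y)\le\ell_k(x).\tag{7.4}$$
Also $\ell_{k+1}\le(C\Lambda)^{-2}\ell_k$ and $\omega_k\le\omega_{k+1}\le C\Lambda\omega_k$. So (7.4) gives $r/R\lesssim D(x,r)/D(x,R)\lesssim(r/R)^{1/2}$ for $r\le R\le1$, and $d$ is quasisymmetric to $\rho$.

**The measure.** We have $f_{k+1}\le g_kf_k$, with equality outside $U_k$. By (7.3), every cell of level $k$ satisfies
$$(1-C\varepsilon_k)m_k(Q)\le m_{k+1}(Q)\le m_k(Q).$$
A cell of level $j\ge k$ has $d_k$-diameter at most $4u_j$. Let $m$ be a weak subsequential limit of $(m_k)$, and write $G^{(k)}$ for the $6u_k$-neighbourhood of a Borel set $G$ in $d_k$. Iterating the last display gives
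$$m(G)\le m_k(G^{(k)}),\qquad m_k(G)\le2m(G^{(k)}).\tag{7.5}$$

Let $\ell_{k+1}(x)\le r\le\ell_k(x)$. Then $t_{k+1}/(C\Lambda)\le\omega_k(x)r\le t_k$, and $u_{k+1}$ is much smaller than the left-hand side. So (7.5) at level $k+1$ gives
$$m(B(x,r))\asymp f_k(x)\nu(B(x,r)).\tag{7.6}$$
In the same range $\eta(\omega_k(x)r)\asymp\Lambda^{-2k}$, so (7.4) gives $\Psi(D(x,r))\asymp f_k(x)r^2$. Thus (2.1) holds for $r\le t_{k_0}$, and it is trivial for larger $r$. By Proposition 2.2, $(d,m)$ realizes $\Psi$.

**The Lebesgue decomposition.** By (7.3), $\sum_k\nu(U_k)<\infty$. The active cells of level $k_i$ cover a part of $E$ of $\nu$-measure at most $2^{-i}$. By the Borel–Cantelli lemma, $f_k(x)$ is therefore eventually constant for $\nu$-a.e. $x\in E$. By (7.6), $m'>0$ $\nu$-a.e. on $E$.

Now let $x\in F_j$ and $k=k_i$ with $i\ge j$. Then $x$ lies in an active cell, with centre $q$ say. On $B_k(q,u_k/8)$ we have $f_{k+1}=\Lambda^{-2}f_k$. Applying (7.5) at levels $k+1$ and $k$ respectively gives
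$$\frac{m(B_k(q,u_k/16))}{\nu(B_k(q,u_k/16))}\le C\Lambda^{-2}f_k(q),\qquad\frac{m(B_k(q,12u_k))}{\nu(B_k(q,12u_k))}\ge C^{-1}f_k(q).$$
Both sets lie in $B(x,Cu_k/\omega_k(x))$ and have $\nu$-measure comparable to that of this ball. We choose $\Lambda$ at the outset so that $\Lambda^2\ge2C^2$. Letting $i\to\infty$ in (2.5) then gives $m'=0$ $\nu$-a.e. on $F_j$, and hence on $K\setminus E$.

Consequently $\mathbf 1_E\nu\ll m$ and $\mathbf 1_{K\setminus E}\nu\perp m$, and the same holds with $\mu_{\langle u\rangle}$ in place of $\nu$. If $E=K$, no cell is active. Then $f_k$ decreases to a bounded function $f$ that is positive $\nu$-a.e., and $m=f\nu$. ∎
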